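\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\kk}{\kappa}
\newcommand{\rr}{\rho}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\un}{\mathrm{u}}
\newcommand{\st}{\mathrm{s}}
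\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A length--area proof of the exponentially small splitting of
separatrices for a meromorphically forced pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Guardia and Seara on
the splitting of separatrices for a pendulum with a fast periodic perturbation
which is meromorphic in the angle. The invariant manifolds come from one
quadratic fixed point equation. Their difference defines a family of closed
plane curves, and the isoperimetric inequality forces the areas of these curves
to decay at the sharp exponential rate. The Schwarz lemma then turns this upper
bound into the Melnikov asymptotics. We use no flow box coordinates and no
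straightening of a vector field. The proof covers the whole range of parameters
of the original theorem, and extends to narrow strips of analyticity.
\end{abstract}

\section{Introduction}\label{sec:intro}
When an analytic Hamiltonian system with a separatrix is forced with a small
period $2\pi\eps$, the separatrix splits by an amount which is exponentially
small in $\eps$. The Melnikov function is exponentially small too. Hence
classical perturbation theory does not say whether it gives the leading term
when the amplitude of the forcing is a power of $\eps$. For entire
perturbations this question has been studied at length, see
\cite{HMS88,DS92,Gel97,Tre97,GOS10,BFGS12}.

Guardia and Seara \cite{GS12} studied the effect of poles in the perturbation
through the model
\begin{equation}\label{eq:model}
\dot x=y,\qquad
\dot y=\sin x+\mu\eps^\eta\frac{\sin x}{(1+\al\sin x)^2}\sin\frac t\eps,
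\qquad 0<\al<1.
\end{equation}
Their main theorem \cite[Theorem 2.8]{GS12} states that, for $\al$ bounded away
from $1$, the Melnikov prediction is correct as soon as
$\eps^{\eta-1}(\eps+\sqrt\al)$ is small. For $\al\lesssim\eps^2$ the splitting
has the same order as for $\al=0$. For $\al\gg\eps^2$ it is much larger, and it
is governed by a pole of the perturbation.

The proof in \cite{GS12}, the only one we know, follows the Hamilton--Jacobi
method of \cite{Sau01,LMS03,GOS10}, which builds on ideas of Lazutkin
\cite{Laz84}. A first fixed point argument extends the invariant manifolds up to
a distance $\OO(\eps)$ from the poles. Their difference solves a linear
transport equation. A second nonlinear fixed point argument, which needs second
order information on the manifolds, straightens this equation, and a third one
inverts the change of variables. The straightened difference is then compared
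with the Melnikov potential in the complex domain. Straightening is still used
in recent work on the pendulum, such as \cite{Gul26}. In other problems it has
been replaced by a further integral equation for the difference, in
exponentially weighted spaces \cite{GGSZ25}. There are also approaches through
variational methods \cite{Ang93}, continuous averaging \cite{Tre97} and higher
order Melnikov integrals \cite{Wan20}, which to our knowledge have not been
applied to \eqref{eq:model} with $\al>0$.

The purpose of this paper is to show that only the first fixed point argument is
needed. The proof has three steps.
\begin{itemize}
\item We construct the manifolds for complex values of the amplitude
$\si=\mu\eps^\eta$. We use one bound on their size, and the fact that the
pendulum energy has zero time average on them.
\item A primitive in time of the difference of the two energies traces a closed
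curve in $\CC$. Along a path joining two conjugate poles, the signed area of
this curve satisfies a scalar differential inequality. This gives an
exponentially small upper bound with the exact exponent and the exact power of
$\eps$.
\item The bound holds on a complex disc of amplitudes, and the Melnikov function
is the derivative at its centre. The Schwarz lemma gives the error term of
\cite{GS12}.
\end{itemize}

The first step is a reduced version of the construction in \cite{GOS10,GS12},
from which we take the wedge-shaped domains and the Fourier norms. The use of a
linear equation for the difference comes from \cite{Sau01,LMS03}. Analyticity in
the amplitude is a familiar tool in the subject, see for example
\cite{BSM23,Gul26}. The differential inequality is the length--area argument for
quasiconformal maps and pseudoholomorphic cylinders \cite{Mor38,MS12}, with the
distortion averaged over circles as in \cite{RW65}, and we prove it by the
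method of Hurwitz \cite{Hur01}. What we believe to be new is its use for the
splitting of separatrices, and the observation that the zero average of the
energy makes it sharp. No result of these papers is used in the proofs.

Section \ref{sec:Melnikov} contains the computation of the Melnikov function and
the statement of the main result, Theorem \ref{th:Main}. Remark \ref{rem:compare}
compares it with the statement in \cite{GS12}, where three error terms coming
from the Melnikov integral were omitted. Section \ref{sec:proof} contains the
proof. Section \ref{sec:narrow}, which is not needed for the main result, treats
$\al\to1$. We do not consider the quasiperiodic forcing also studied in
\cite{GS12}.

\section{The Melnikov function and its validity}\label{sec:Melnikov}
We write
\[
\tau=t/\eps\in\TT=\RR/2\pi\ZZ,\qquad \si=\mu\eps^\eta,\qquad
\ell=\eps+\sqrt\al,
\]
and we assume $0<\eps<1$. The letter $K$ stands for positive constants which
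depend only on quantities declared to be fixed. We write $\OO(A,B)$ for a term
bounded by $K(|A|+|B|)$, and $A\asymp B$ if $A/K\le B\le KA$. The Fourier
coefficients of a function $g$ of $\tau$ are $g^{[k]}$, and $\av g=g^{[0]}$.

For real $|\si|<1$ the periodic orbit $\Lambda=\{x=y=0\}$ is hyperbolic, because
the variational equation $\ddot x=(1+\si\sin\tau)x$ has a positive coefficient.
For $\si=0$ the upper branches of its invariant manifolds form the separatrix
\[
x_0(u)=4\arctan(e^u),\qquad y_0(u)=\frac2{\cosh u}.
\]
Since $\sin x_0=-2\sinh u/\cosh^2u$, we have
\begin{equation}\label{def:beta}
\frac{y_0\sin x_0}{(1+\al\sin x_0)^2}=-4\beta(u),\qquad
\beta(u)=\frac{\sinh u\cosh u}{(\cosh^2u-2\al\sinh u)^2}.
\end{equation}
We will obtain the perturbed branches as graphs $x=x_0(u)$,
$y=y^{\un,\st}(u,\tau)$. Let
\[
D(u,\tau)=y_0(u)\left(y^\st(u,\tau)-y^\un(u,\tau)\right).
\]
The distances $y^\st-y^\un$ on the sections $x=\pi$ and $x=3\pi/2$ are,
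respectively,
\[
d(\tau)=\frac12D(0,\tau),\qquad \wt d(\tau)=\frac1{\sqrt2}D(u^*,\tau),
\qquad\text{where } u^*=\arcsinh 1.
\]

\subsection{The Melnikov function}
The Melnikov function of \eqref{eq:model} is
\begin{equation}\label{def:M}
\MM(u,\tau)=4\int_\RR\beta(u+s)\sin\left(\tau+\frac s\eps\right)ds
=\Im\left(Je^{i(\tau-u/\eps)}\right),
\end{equation}
where
\[
J=4\int_\RR\beta(s)e^{is/\eps}\,ds=|J|e^{-i\phi}.
\]
Put $z=\al+i\sqrt{1-\al^2}$. Then
$\cosh^2u-2\al\sinh u=(\sinh u-z)(\sinh u-\ol z)$. In the strip
$0\le\Im u\le\pi$ one has $\Im\sinh u\ge0$, so the poles of $\beta$ there are the
two solutions of $\sinh u=z$. They are
\[
\rr_-=b+ia,\quad \rr_+=i\pi-\rr_-,\qquad\text{with}\quad
a=\arccos\sqrt\al,\quad b=\arcsinh\sqrt\al<1.
\]
We can write $\rr_\mp=i\pi/2\pm\zeta$, where
$\zeta=\arcsinh\sqrt\al-i\arcsin\sqrt\al$ satisfies
\begin{equation}\label{eq:zeta}
\zeta=(1-i)\sqrt\al\,(1+\OO(\al)),\qquad |\zeta|\asymp\sqrt\al,\qquad
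\frac\pi2\le\arg(-\zeta)\le\frac{3\pi}4 .
\end{equation}
As in \cite{GS12}, we set
\[
\de_1=\frac{2\pi\al}{(1-\al^2)^{3/2}},\qquad
\de_2=\frac{2\pi\tanh\rr_-}{1-\al^2}.
\]
From $\cosh^2\rr_-=2\al z$ and $|z|=1$ we get
$|\de_2|=\sqrt2\,\pi/((1-\al^2)\sqrt\al)$.

\begin{proposition}\label{prop:Melnikov}
Let $E=e^{-2i\zeta/\eps}$, so that $|E|\le e^{-2\sqrt\al/\eps}$. Then
\begin{equation}\label{eq:J}
J+e^{-\pi/\eps}\ol J
=e^{i\rr_-/\eps}\left(\frac{\de_2}\eps(1-E)+\de_1(1+E)\right).
\end{equation}
In particular, $J$ equals the right hand side times $1+\OO(e^{-\pi/\eps})$.
\end{proposition}
\begin{proof}
Since $\beta(s+i\pi)=-\beta(-s)$, the left hand side is the integral of
$4\beta(u)e^{iu/\eps}$ over the boundary of the strip $0<\Im u<\pi$. In the local
coordinate $S=\sinh u$ we have $\beta\,du=S(S-z)^{-2}(S-\ol z)^{-2}dS$. Thus the
pole $\rr_\mp$ contributes
\[
8\pi i\,\frac{d}{dS}\left.\frac{Se^{iu(S)/\eps}}{(S-\ol z)^2}\right|_{S=z}
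=e^{i\rr_\mp/\eps}\left(\de_1\pm\frac{\de_2}\eps\right).\qedhere
\]
\end{proof}

\begin{corollary}\label{coro:Melnikov}
Fix $\al_0\in(0,1)$ and $C>0$. For $\eps$ small enough and $0<\al\le\al_0$,
\begin{equation}\label{eq:Jsize}
|J|\ge\frac{e^{-a/\eps}}{K\eps\ell},\qquad
|J|=\frac{|\de_2|}\eps e^{-a/\eps}
\left(1+\OO\left(\eps,e^{-2\sqrt\al/\eps}\right)\right).
\end{equation}
If moreover $\al\le C\eps^2$, then
\begin{equation}\label{eq:Jwide}
J=\frac{4\pi i}{\eps^2}e^{-\frac{\pi}{2\eps}}
\left(\frac{\sin\chi}\chi+\OO\left(\al,e^{-\pi/\eps}\right)\right),
\qquad \chi=(1-i)\frac{\sqrt\al}\eps.
\end{equation}
\end{corollary}
\begin{proof}
Both parts of \eqref{eq:Jsize} follow from \eqref{eq:J}, because $\de_1\le K\al$,
$|\de_2|\asymp\al^{-1/2}$ and $|1-E|\ge1-e^{-2\sqrt\al/\eps}\ge\sqrt\al/\ell$.
For \eqref{eq:Jwide}, use \eqref{eq:zeta} together with
\[
e^{i\rr_-/\eps}(1-E)=2ie^{-\frac\pi{2\eps}}\sin\frac\zeta\eps,\qquad
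\de_2=\frac{2\pi\coth\zeta}{1-\al^2}=\frac{2\pi}\zeta(1+\OO(\al)).\qedhere
\]
\end{proof}

\subsection{Validity of the Melnikov function}

\begin{theorem}\label{th:Main}
Fix $\al_0\in(0,1)$. There are $\eps_0,c_0>0$ such that, if $0<\eps<\eps_0$,
$0<\al\le\al_0$ and $0<|\mu|\eps^{\eta-1}(\eps+\sqrt\al)<c_0$, the invariant
manifolds of $\Lambda$ intersect transversally and
\begin{equation}\label{eq:Main}
d(\tau)=\frac12\mu\eps^\eta|J|\left(\sin(\tau-\phi)
+\OO\left(\mu\eps^{\eta-1}(\eps+\sqrt\al)\right)\right).
\end{equation}
In particular, for fixed $C,\nu,\al_*>0$, the following formulas hold as
$\eps\to0$.
\begin{itemize}
\item If $\al\le C\eps^\nu$ with $\nu>2$,
\[
d(\tau)=2\pi\mu\eps^{\eta-2}e^{-\frac\pi{2\eps}}
\left(\cos\tau+\OO\left(\frac\al{\eps^2},\mu\eps^\eta,e^{-\pi/\eps}\right)\right).
\]
\item If $\al=\al_*\eps^2+\OO(\eps^3)$,
\[
d(\tau)=\frac{\lambda(\al_*)}2\mu\eps^{\eta-2}e^{-\frac\pi{2\eps}}
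\left(\sin(\tau-\phi_*)+\OO\left(\mu\eps^\eta,\eps\right)\right),
\]
where $\lambda(\al_*)>0$ and $\phi_*$ are defined by
$\lambda e^{-i\phi_*}=4\pi i\,\chi_*^{-1}\sin\chi_*$, $\chi_*=(1-i)\sqrt{\al_*}$.
\item If $C\eps^\nu<\al\le\al_0$ with $\nu\in(0,2]$,
\[
d(\tau)=\frac{|\de_2|}2\mu\eps^{\eta-1}e^{-\frac{\Im\rr_-}\eps}
\left(\sin(\tau-\phi)
+\OO\left(\mu\eps^{\eta-1}\sqrt\al,\eps,e^{-2\sqrt\al/\eps}\right)\right).
\]
For $\nu<2$ the last error term is $\OO(\eps)$ and can be dropped.
\end{itemize}
\end{theorem}

We prove this theorem in Section \ref{sec:proof}.

\begin{remark}\label{rem:compare}
The hypotheses of \cite[Theorem 2.8]{GS12}, namely $|\mu|<\mu_0$ and
$\eps^{\eta-1}(\eps+\sqrt\al)$ small, imply ours. The condition
$\lambda(\al_*)\ne0$ assumed there always holds, since $\chi_*$ is not real.

The last error term in each of the three cases is absent from that statement.
The Melnikov computation \cite[Proposition 2.1]{GS12} does allow for the first
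two, and it excludes $\nu=2$ from the third case. These terms come only from the
evaluation of $J$, and letting $\mu\to0$ in \eqref{eq:Main} shows that they are
necessary. In the first case, \eqref{eq:J} gives a factor
$(1-e^{-\pi/\eps})^{-1}$ as $\al\to0$. In the second, take
$\al=\al_*\eps^2+\eps^3$ and note that
$\lambda^2=4\pi^2(\cosh2\sqrt{\al_*}-\cos2\sqrt{\al_*})/\al_*$ has a positive
derivative. In the third, the factor $|1-E|$ does not in general tend to $1$
when $\al\asymp\eps^2$.
\end{remark}

\subsubsection{Narrow strip of analyticity}
As $\al\to1$ the poles $\rr_-$ and $\ol\rr_-$ approach the real point $u^*$, and
the distance is measured there.

\begin{theorem}\label{th:Narrow}
Fix $C,\nu>0$. Let $\al=1-C\eps^\nu$, so that $a=\arcsin\sqrt{C\eps^\nu}$, and let
$\eta_*=\max\{\nu+1,3\nu/2\}$. If $\eps$ and $|\mu|\eps^{\eta-\eta_*}$ are small
enough, then
\[
\wt d(\tau)=\frac{\pi\mu\eps^\eta}{2a^3}\left(1+\frac a\eps\right)e^{-a/\eps}
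\left(\sin\left(\tau-\phi-\frac{u^*}\eps\right)
+\OO\left(\eps^{\nu/2},\mu\eps^{\eta-\eta_*}\right)\right).
\]
\end{theorem}

This formula joins the three cases of \cite[Theorem 2.10]{GS12}, with two
corrections to the constants. The factor relating $\wt d$ to $D$ is
$1/y_0(u^*)=1/\sqrt2$ instead of $2\sqrt2$. For $\nu=2$ both $\de_1$ and
$\de_2/\eps$ contribute, which gives a factor $1+\sqrt C$.

\section{Proof of Theorem \ref{th:Main}}\label{sec:proof}
We work on a general section $u=u_0\in\RR$ and with any $\al\in(0,1)$. We fix
$L\ge1$, put $p=1/(4L)$, and assume that
\[
|u_0-b|\le La.
\]
For Theorem \ref{th:Main} we will take $u_0=0$, and then the factors $1-\al$
below play no role.

A graph $y=Y(x,\tau)$ is invariant under \eqref{eq:model} if and only if the
energy $h=Y^2/2+\cos x-1$ satisfies
\[
\pa_xh+\eps^{-1}\pa_\tau Y=\frac{\si\sin x\sin\tau}{(1+\al\sin x)^2}.
\]
We put $x=x_0(u)$ and $Y=y_0(u)(1+v(u,\tau))$. By \eqref{def:beta}, the equation
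becomes
\begin{equation}\label{eq:inv}
\eps\pa_uh+y_0^2\pa_\tau v=-4\eps\si\beta(u)\sin\tau,\qquad
h=y_0^2\left(v+\frac{v^2}2\right).
\end{equation}
We solve it for $\tau\in\TT_1=\{\tau\in\CC/2\pi\ZZ:|\Im\tau|<1\}$ and for $u$ in
the convex wedges
\begin{equation}\label{def:D}
\begin{split}
\DD^\un&=\{u\in\CC:|\Im u|+p(\Re u-b)<a-\kk\eps\},\\
\DD^\st&=\{u\in\CC:|\Im u|-p(\Re u-b)<a-\kk\eps\}.
\end{split}
\end{equation}
Here $\kk\ge2$, and we assume $a\ge4\kk\eps$, so that both wedges contain $u_0$.
The function
\[
r(u)=\min\{1,|u-\rr_-|,|u-\ol\rr_-|\}
\]
is $1$-Lipschitz, and $r\ge\kk\eps/2\ge\eps$ on both wedges.

\begin{theorem}\label{th:Existence}
There are $\kk\ge2$ and $c\in(0,1)$, depending only on $L$, with the following
property. Let $a\ge4\kk\eps$ and $\si_0=c(1-\al)\eps/\ell$. Then \eqref{eq:inv}
has solutions $v^*$, $*=\un,\st$, which are holomorphic in
$(u,\tau,\si)\in\DD^*\times\TT_1\times\{|\si|<\si_0\}$ and satisfy
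\begin{equation}\label{eq:v}
|v^*|\le\frac p{10}\,\frac\eps{r(u)},\qquad \av{v^*+\tfrac12(v^*)^2}=0.
\end{equation}
For real arguments, $y^*=y_0(1+v^*)$ are the graphs of the invariant manifolds of
$\Lambda$. At $u=u_0$ and $\si=0$, the function $D=y_0^2(v^\st-v^\un)$ satisfies
$D=0$ and $\pa_\si D=\MM$.
\end{theorem}

The next bound is a consequence of \eqref{eq:inv} and \eqref{eq:v} alone.

\begin{theorem}\label{th:Bound}
In the setting of Theorem \ref{th:Existence}, for $|\Im\tau|\le1/2$ and all
complex $|\si|<\si_0$,
\[
|D(u_0,\tau)|\le K\ell^{-2}e^{-a/\eps}.
\]
\end{theorem}

These two theorems are proved in Sections \ref{sec:Existence} and
\ref{sec:Bound}. We first deduce the main result from them.

\begin{corollary}\label{coro:Error}
Under the same conditions,
\[
|D(u_0,\tau)-\si\MM(u_0,\tau)|\le\frac{K|\si|^2}{\eps^2(1-\al)^2}e^{-a/\eps}.
\]
\end{corollary}
\begin{proof}
Let $B$ be the bound in Theorem \ref{th:Bound}. Cauchy's estimate in $\si$ gives
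$\si_0|\MM|\le B$. So $D-\si\MM$ is bounded by $2B$ on the disc $|\si|<\si_0$, and
it vanishes to second order at $\si=0$. By the Schwarz lemma it is bounded by
$2B|\si|^2/\si_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Main}]
Take $u_0=0$, $L=1+1/\arccos\sqrt{\al_0}$ and $c_0=c(1-\al_0)$. Then
$|\si|<\si_0$, and $a\ge4\kk\eps$ if $\eps_0$ is small. Corollary
\ref{coro:Error}, \eqref{def:M} and the lower bound in \eqref{eq:Jsize} give
\[
\left|\frac{2d(\tau)}{\si|J|}-\sin(\tau-\phi)\right|\le K\frac{|\si|\ell}\eps
\qquad\text{for }|\Im\tau|\le\frac12 .
\]
This is \eqref{eq:Main}. By Cauchy's estimate, the derivative of the error obeys
the same kind of bound for real $\tau$. Hence, after decreasing $c_0$, the
function $d$ has exactly two zeros in $\TT$ and both are simple, which gives
transversality. The first two particular cases follow from \eqref{eq:Jwide},
since there $\ell\le K\eps$ and, respectively,
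$\chi^{-1}\sin\chi=1+\OO(\al/\eps^2)$ and $\chi=\chi_*+\OO(\eps)$. The third
follows from \eqref{eq:Jsize}, since there $\ell\le K\sqrt\al$.
\end{proof}

\subsection{The invariant manifolds: proof of Theorem \ref{th:Existence}}
\label{sec:Existence}
We begin by bounding the coefficients on a region which contains both wedges.

\begin{lemma}\label{lem:coef}
If $|\Im u|<a+\frac14|\Re u-b|$ then, with an absolute constant $K$ and $r=r(u)$,
\[
|y_0(u)|+|\tanh u|\le\frac K{r+\sqrt\al},\qquad
|\beta(u)\cosh^2u|\le K\frac{r+\sqrt\al}{(1-\al)r^2}.
\]
\end{lemma}
\begin{proof}
If $|\Re u|\ge2$, then $r=1$ and $|\sin x_0|\le2\cosh2/\sinh^22<0.6$. So $y_0$,
$\tanh u$ and $\beta\cosh^2u=(1+\al\sin x_0)^{-2}\tanh u$ are bounded.

Now let $|\Re u|\le2$ and, by symmetry, $\Im u\ge0$. Then $\Im u<\pi$ and
$r\asymp|u-\rr_-|$. The argument of $u-\rr_-$ lies outside
$[\frac14,\pi-\frac14]$. By \eqref{eq:zeta}, this vector makes an angle larger
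than $\frac12$ with $i\pi/2-\rr_-=-\zeta$ and with $\rr_+-\rr_-=-2\zeta$. Therefore
\[
|u-i\pi/2|\asymp|u-\rr_+|\asymp r+\sqrt\al .
\]
Since $|\sinh w|\asymp|w|$ for $|\Re w|\le2$, $|\Im w|\le\pi/2$, we obtain
$|\cosh u|\asymp r+\sqrt\al$ and
\[
|\sinh u-z|=2\left|\sinh\frac{u-\rr_-}2\,\sinh\frac{u-\rr_+}2\right|
\asymp r(r+\sqrt\al).
\]
Moreover $|\sinh u|\le K$, and $|\sinh u-\ol z|\ge\sqrt{1-\al^2}$ because
$\Im\sinh u\ge0$. Inserting these bounds in the definitions gives the claim.
\end{proof}

We treat the two wedges together. In the symbol $\mp$, the upper sign refers to
$*=\un$. Let $\EE$ be the Banach space of holomorphic functions on
$\DD^*\times\TT_1$ with finite norm
\[
\|g\|=\sum_{k\in\ZZ}e^{|k|}\sup_{u\in\DD^*}\frac{r(u)}\eps\left|g^{[k]}(u)\right|.
\]
We have $|g|\le\|g\|\eps/r$, and $\|g_1g_2\|\le\|g_1\|\|g_2\|$ because $r\ge\eps$.
Put $\omega_k=\mp1+ip\sgn k$. If $u\in\DD^*$, the ray $u+\omega_kt$, $t\ge0$, stays
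in $\DD^*$. So we can define an operator $\GG$ by $(\GG g)^{[0]}=0$ and
\[
(\GG g)^{[k]}(u)=-\frac{ik\omega_k}{\eps\,y_0^2(u)}\int_0^\infty
e^{ik\omega_kt/\eps}\left(y_0^2g^{[k]}\right)(u+\omega_kt)\,dt,\qquad k\ne0.
\]

\begin{lemma}\label{lem:G}
If $\kk$ is large enough in terms of $L$, then $\|\GG g\|\le(4/p)\|g\|$ and
\begin{equation}\label{eq:G}
(\eps\pa_u+\pa_\tau)\left(y_0^2\,\GG g\right)=\pa_\tau\left(y_0^2g\right).
\end{equation}
\end{lemma}
\begin{proof}
Let $W(u)=r(u)|\cosh u|^2$. By Lemma \ref{lem:coef}, $\ln W$ has Lipschitz constant
at most $\sup(1/r+2|\tanh u|)\le K/(\kk\eps)$ on $\DD^*$, with $K$ absolute. Since
$|\omega_k|\le2$, for large $\kk$ we have
\begin{equation}\label{eq:W}
W(u)\le e^{pt/(2\eps)}\,W(u+\omega_kt),\qquad t\ge0.
\end{equation}
As $|e^{ik\omega_kt/\eps}|=e^{-|k|pt/\eps}$, the operator multiplies the $k$-th term
of the norm by at most
\[
\frac{2|k|}\eps\int_0^\infty e^{-(|k|-1/2)pt/\eps}\,dt\le\frac4p.
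\]
To get \eqref{eq:G}, differentiate each harmonic under the integral sign, where
$\omega_k\pa_u$ acts on $(y_0^2g^{[k]})(u+\omega_kt)$ as $\pa_t$, and integrate by
parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Existence}]
Fix $\kk\ge2$ as in Lemma \ref{lem:G}. By \eqref{eq:G}, every fixed point of
\[
\FF(v)=-\frac{v^2}2+\GG\left(\frac{v^2}2+\eps\si\beta(u)\cosh^2u\cos\tau\right)
\]
solves \eqref{eq:inv}, and it satisfies $\av{v+v^2/2}=0$. On the ball
$\|v\|\le p/10$ the Lipschitz constant of $\FF$ is at most $(1+4/p)p/10\le1/2$.
Lemmas \ref{lem:coef} and \ref{lem:G} give, for $|\si|<\si_0$,
\[
\|\FF(0)\|\le K|\si|\sup_{\DD^*}\frac{r+\sqrt\al}{(1-\al)r}
\le\frac{K|\si|\ell}{(1-\al)\eps}\le Kc.
\]
We choose $c$ so that $Kc\le p/20$. Then $\FF$ is a contraction of the ball, and its
fixed point $v^*$ satisfies \eqref{eq:v}. The iterates $\FF^n(0)$ are polynomials in
$\si$, they are real for real arguments because $\omega_{-k}=\ol\omega_k$, and they
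converge uniformly. So $v^*$ is holomorphic in $(u,\tau,\si)$ and real for real
arguments.

On the real invariant graph $y=y_0(1+v^*)$ the motion is $\dot u=1+v^*>1/2$. Its
orbits therefore tend to $\Lambda$ as $t\to\mp\infty$, and the graph is the piece
of the unstable or stable manifold which issues from $\Lambda$ with $y>0$.

Finally, $\|v^*\|\le2\|\FF(0)\|$ and $\FF(v)-\FF(0)$ is quadratic in $v$. So the
Taylor expansion of $v^*$ in $\si$ starts with $\FF(0)$. For real $u$ we can turn
the two rays in $\FF(0)$ onto the real axis by Cauchy's theorem, since $\beta$ decays
exponentially in $\DD^*$. This gives
\[
y_0^2\,\pa_\si v^*\big|_{\si=0}
=4\int_0^{\mp\infty}\beta(u+s)\sin\left(\tau+\frac s\eps\right)ds .
\]
Subtracting the two formulas yields $\pa_\si D=\MM$ at $\si=0$.
\end{proof}

\subsection{The length--area argument: proof of Theorem \ref{th:Bound}}
\label{sec:Bound}
Exponential smallness comes from the following lemma.

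\begin{lemma}\label{lem:area}
Let $R\ge\eps$, and let $f,\Gamma:[-R,R]\times\TT\to\CC$ be smooth functions of
$(s,\tau)$ such that
\[
\eps\pa_sf+\pa_\tau(\Gamma f)=0,\qquad \av f=0,\qquad q:=\Im\Gamma\ge\frac12 .
\]
Assume that $\av{1/q}\le1+m(s)$, where $m\ge0$ is continuous and
$\int_{-R}^Rm\,ds\le N\eps$. Then
\[
\frac1\eps\int_{-\eps}^\eps\av{|f|^2}ds\le2e^{2N+2}\,e^{-2R/\eps}\max|f|^2 .
\]
\end{lemma}
\begin{proof}
Since $\av f=0$, there is a periodic function $F$ with $\pa_\tau F=f$. The signed
area enclosed by the curve $\tau\mapsto F(s,\tau)$ is $\pi A(s)$, where
\[
A(s)=\frac1{2\pi}\Im\oint\ol F\,dF=\sum_{k\ne0}\frac{|f^{[k]}(s)|^2}k .
\]
Clearly $|A|\le\max|f|^2$. The equation reads
$\eps\pa_sf^{[k]}=-ik(\Gamma f)^{[k]}$, so Parseval's identity gives
\begin{equation}\label{eq:Aprime}
\eps A'=2\Im\sum_k\ol{f^{[k]}}\,(\Gamma f)^{[k]}=2\av{q|f|^2}\ge\av{|f|^2}.
\end{equation}
For fixed $s$, we parameterize the curve by the angle $\vartheta\in\TT$ with
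$d\vartheta=d\tau/(q\av{1/q})$. This does not change the area. If $c_k$ are the
Fourier coefficients of $F$ with respect to $\vartheta$, then
\[
|A|=\Big|\sum_kk|c_k|^2\Big|\le\sum_kk^2|c_k|^2
=\frac1{2\pi}\int_\TT|\pa_\vartheta F|^2d\vartheta=\av{1/q}\av{q|f|^2}.
\]
Together with \eqref{eq:Aprime}, this shows that
\[
A'\ge P'|A|,\qquad\text{where}\quad P(s)=\frac2\eps\int_0^s\frac{dt}{1+m(t)}.
\]
Hence both $Ae^{-P}$ and $Ae^P$ are nondecreasing. Since $1/(1+m)\ge1-m$, the
function $P$ increases by at least $2R/\eps-2-2N$ on each of $[\eps,R]$ and
$[-R,-\eps]$. Using $Ae^{-P}$ on the first interval and $Ae^P$ on the second, we get
\[
A(\eps)\le e^{2N+2-2R/\eps}|A(R)|,\qquad -A(-\eps)\le e^{2N+2-2R/\eps}|A(-R)|.
\]
It remains to integrate \eqref{eq:Aprime} over $[-\eps,\eps]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Bound}]
On $(\DD^\un\cap\DD^\st)\times\TT_1$ we consider
\[
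w=\tfrac12(v^\un+v^\st),\qquad f=h^\st-h^\un=(1+w)D,
\]
where $h^*$ is the energy associated with $v^*$. Subtracting the two equations
\eqref{eq:inv} gives
\begin{equation}\label{eq:f}
\eps\pa_uf+\pa_\tau\left(\frac f{1+w}\right)=0.
\end{equation}
By \eqref{eq:v}, Lemma \ref{lem:coef} and $r\ge\eps$, we have $\av f=0$,
$|f|\le K\ell^{-2}$ and
\begin{equation}\label{eq:w}
|w|\le\frac p{10}\,\frac\eps r,\qquad
|\av w|=\frac14\left|\av{(v^\un)^2+(v^\st)^2}\right|\le\frac{\eps^2}{r^2}.
\end{equation}

Let $R=a-(\kk+1)\eps$, so that $R\ge a/2\ge\eps$. For real $|\xi|\le\eps$, the arc
\[
\ga_\xi(s)=\xi+b+(u_0-b)\left(1-\frac{s^2}{R^2}\right)+is,\qquad |s|\le R,
\]
starts near $\ol\rr_-$, passes through $u_0+\xi$ and ends near $\rr_-$. It lies in
$\DD^\un\cap\DD^\st$, because $p|u_0-b|\le a/4\le R/2$ and so
\[
|\Im\ga_\xi|+p|\Re\ga_\xi-b|\le|s|+p\eps+(R-|s|)<a-\kk\eps .
\]
Along the arc, $\Im\ga_\xi'=1$, $|\ga_\xi'|\le2/p$ and $r\ge(a-|s|)/2$.

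Let $\theta\in(-1,1)$. By \eqref{eq:f}, the function $f(\ga_\xi(s),\tau+i\theta)$
solves the equation of Lemma \ref{lem:area} with
$\Gamma=\ga_\xi'/(1+w)$, where $w$ is evaluated at the same point. The shift by
$i\theta$ does not change the averages of $f$ and $w$. From \eqref{eq:w} we get
$|q-1|\le2|\ga_\xi'||w|\le2/5$, and
\[
\frac1q=1+\Im(\ga_\xi'w)+\OO(|w|^2).
\]
The linear term has size $\eps/r$, and a pointwise bound for it would cost a factor
$|\ln\eps|$ in $N$. However, only its average matters, and by \eqref{eq:w} this is
of second order. Thus
\[
\av{1/q}\le1+m(s),\qquad m(s)=\frac{K\eps^2}{(a-|s|)^2},\qquad
\int_{-R}^Rm\,ds\le K\eps .
\]
Lemma \ref{lem:area} now gives
\begin{equation}\label{eq:L2}
\int_{-\eps}^\eps\int_\TT|f(\ga_\xi(s),\tau+i\theta)|^2\,d\tau\,ds
\le K\eps\,\ell^{-4}e^{-2a/\eps}.
\end{equation}

The map $(\xi,s)\mapsto\ga_\xi(s)$ preserves area. The image of $[-\eps,\eps]^2$
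contains the disc $|u-u_0|<p\eps$, since the preimage of a point of this disc has
$|s|\le|u-u_0|$ and $|\xi|\le(1+2L)|u-u_0|$. Let $|\Im\tau_0|\le1/2$. Integrating
\eqref{eq:L2} in $\xi$ and $\theta$, we find that the mean of $|f|^2$ over the bidisc
$\{|u-u_0|<p\eps,\ |\tau-\tau_0|<1/2\}$ is at most $K\ell^{-4}e^{-2a/\eps}$. As $f$ is
holomorphic, this mean bounds $|f(u_0,\tau_0)|^2$. The theorem follows because
$|D|\le2|f|$.
\end{proof}

\section{Narrow strip of analyticity: proof of Theorem \ref{th:Narrow}}
\label{sec:narrow}
Here $1-\al=\sin^2a\asymp a^2$ and $\ell\asymp1$. Since
$0\le u^*-b\le1-\sqrt\al\le a$, we can take $u_0=u^*$ and $L=1$. Put
$\si_1=a^2\min\{a,\eps\}\asymp\eps^{\eta_*}$. We claim that
\begin{equation}\label{eq:narrow}
|D(u^*,\tau)-\si\MM(u^*,\tau)|\le K\frac{|\si|^2}{\si_1^2}e^{-a/\eps}
\qquad\text{for }|\si|<\si_1/K .
\end{equation}
If $a\ge4\kk\eps$, this is Corollary \ref{coro:Error}.

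If $a<4\kk\eps$, then $e^{-a/\eps}\asymp1$ and $\si_1\asymp a^3$. We repeat the proof
of Theorem \ref{th:Existence} with $a/2$ in place of $\kk\eps$ in \eqref{def:D}, so
that $r\ge a/4$, and without the weight $r/\eps$ in the norm. By Lemma
\ref{lem:coef}, $y_0$ and $\tanh u$ are now bounded. So \eqref{eq:W} holds for
$W=|\cosh u|^2$ when $\eps$ is small, and Lemma \ref{lem:G} remains true. The only
change is the estimate
\[
\|\FF(0)\|\le\frac{K|\si|}{a^2}\sup_{u\in\DD^*,\;k=\pm1}
\int_0^\infty\frac{e^{-pt/(2\eps)}}{r(u+\omega_kt)^2}\,dt\le\frac{K|\si|}{a^3}.
\]
For the last step we used $r^{-2}\le1+|u-\rr_-|^{-2}+|u-\ol\rr_-|^{-2}$. Each of the
last two terms has integral at most $K/a$ along a ray which stays at distance at
least $a/4$ from the poles. Hence $D(u^*,\tau)$ is holomorphic and bounded by $K$ on
a disc $|\si|<a^3/K$, and the proof of Corollary \ref{coro:Error} gives
\eqref{eq:narrow}.

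Finally, $1-\al^2=2a^2(1+\OO(a^2))$, $\tanh\rr_-=1/\sqrt2+\OO(a)$ and
$|E|\le e^{-1/\eps}$. So Proposition \ref{prop:Melnikov} gives
\[
|J|=\frac\pi{\sqrt2\,a^3}\left(1+\frac a\eps\right)e^{-a/\eps}(1+\OO(a))
\asymp\frac{e^{-a/\eps}}{\si_1}.
\]
Together with \eqref{def:M} and \eqref{eq:narrow}, this proves Theorem
\ref{th:Narrow}.\qed

\end{document}
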